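\documentclass[12pt, a4paper, leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{enumitem}
\usepackage{esint}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Double phase quasiconvex functionals]{A short proof of partial regularity for double phase quasiconvex functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC(2020) 35J50, 35J92, 35B65, 49N60}

\begin{abstract}
We give a short proof of the theorem of Jeong and Ok on the partial H\"older continuity of the gradient for minimizers of degenerate quasiconvex energies
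$$
\int_\Omega f(x,Dv)\,dx
$$
that grow like $H(x,t)=t^p+a(x)t^q$, where $a\in C^{0,\alpha}$ and $1<p\le q\le p(1+\alpha/n)$. The main tool is a Caccioppoli inequality with $L^1$ norms on both sides. It makes blow-up sequences compact in $W^{1,1}$, so that one argument covers the degenerate and the nondegenerate regime. No harmonic approximation lemma is used.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the gradient regularity of minimizers of
\begin{equation}\label{F}
\mathcal F(v)=\int_\Omega f(x,Dv(x))\,dx,\qquad v\in W^{1,1}(\Omega,\R^N).
\end{equation}
Here $n\ge2$, $N\ge1$, and $\Omega\subset\R^n$ is open and bounded. The integrand is quasiconvex in the gradient variable, has double phase growth, and may be degenerate or singular at the origin.

Quasiconvexity was introduced by Morrey \cite{M52}. Evans \cite{E86} proved that minimizers of strongly quasiconvex integrals are regular off a closed null set, by combining a Caccioppoli inequality with a blow-up argument. The blow-up method was developed further in \cite{AF87,EG87,H96}. Much of the later work uses instead the $\mathcal A$-harmonic approximation of \cite{DS02,DG00}; see \cite{DLSV12} for Orlicz growth and \cite{BGIK22} for an elementary version under $p$-growth. For degenerate integrands the model is the $p$-energy, whose minimizers are everywhere $C^{1,\gamma}$ \cite{U77,T83,AF89}. Duzaar and Mingione \cite{DM04} treated degenerate quasiconvex integrals by switching between a linear system and the $p$-Laplace system. Celada and Ok \cite{CO20} carried this scheme over to nonautonomous integrands with Orlicz growth.

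The double phase function $H(x,t)=t^p+a(x)t^q$ goes back to Zhikov \cite{Z86}. The bound on $q/p$ in \eqref{a} below is sharp for the regularity of the model energy \cite{ELM04}, whose minimizers were studied in \cite{CM15,BCM18}. Partial regularity for double phase systems is the subject of \cite{O18,OSS25}. Chang and Zheng \cite{CZ26} recently considered double phase Orlicz integrands that depend on the gradient through a quadratic form.

For general quasiconvex integrands, partial regularity is due to Jeong and Ok \cite{JO26}. Their proof uses two higher integrability estimates, one of them for shifted functions. The nondegenerate regime is then handled by $\mathcal A$-harmonic approximation and Calder\'on--Zygmund estimates in Orlicz spaces. The degenerate regime is handled by the approximation lemma of \cite{HO23} and the decay estimates of \cite{DSV09} for $\varphi$-Laplace systems. A final iteration keeps track of the passage from one regime to the other.

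Our purpose is to give a shorter proof of their theorem. We work with the plain excess $\fint|Du-Q|\,dx$ and rely on the inequality
\begin{equation}\label{intro}
\fint_{B_{r/2}}|Du-D\ell|\,dx\le C\Big(\frac1r\fint_{B_r}|u-\ell|\,dx+r^\beta\Big),
\end{equation}
valid for affine maps $\ell$ as long as the averages involved stay bounded. Neither $H$ nor the regime is visible in \eqref{intro}, and the inequality keeps its form under blow-up. Apart from textbook results, our only input is the $C^{1,\gamma}$ regularity of $p$-harmonic maps. The main points and their sources are as follows.

\begin{itemize}
\item The variable $x$ is frozen once, at a minimum point of $a$, using the higher integrability of $H(\cdot,|Du|)$ as in \cite{CM15,JO26}. This makes $u$ an almost minimizer of an autonomous functional. From then on we use only almost minimality, in the spirit of \cite{DGG00}, so no regularity of $\partial f$ in $x$ is needed.

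\item We obtain \eqref{intro} by inserting a local average into the hole-filling argument of \cite{E86}. It is known that exponents on the right of such inequalities can be lowered \cite{IN85,DKS12}, and \cite{JO26} contains an estimate with $\fint|Du-Q|\,dx$ on the right. The direct argument gives $u-\ell$ there, and avoids a shifted Sobolev--Poincar\'e inequality and a second use of Gehring's lemma.

\item As in \cite{EG87,H96}, we show that the blow-up sequence converges strongly. Here this follows in a few lines from \eqref{intro} and Lebesgue's differentiation theorem. It replaces both approximation lemmas.

\item The two regimes appear only when the limit integrand is identified. It is either a quadratic form or the $p$-energy, because $H(x,t)$ behaves like a multiple of $t^p$ for small $t$. We let the limit choose the ratio of consecutive radii, a familiar device in compactness arguments (see \cite{STU26} for a recent instance). Thus qualitative regularity of the limit is enough, and there is only one iteration.
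\end{itemize}

\subsection{Main results}
Let
\begin{equation}\label{H}
H(x,t):=t^p+a(x)t^q,\qquad x\in\Omega,\ t\ge0,
\end{equation}
where, for some $\alpha\in(0,1]$ and $L>0$,
\begin{equation}\label{a}
a\in C^{0,\alpha}(\Omega),\qquad 0\le a\le L,\qquad 1<p\le q,\qquad \frac qp\le1+\frac\alpha n .
\end{equation}
Primes denote derivatives in $t$, and $\partial$ denotes differentiation in the matrix variable. We impose the following conditions on the Carath\'eodory function $f:\Omega\times\R^{N\times n}\to\R$. The constants satisfy $0<\nu\le L$, $\beta_0\in(0,1)$ and $c_1>0$. The points $x,y\in\Omega$ and the matrices $P,Q\in\R^{N\times n}$ are arbitrary unless restricted.

\begin{enumerate}[label=(C\arabic*), ref=C\arabic*]
\item\label{C1} $f(x,\cdot)\in C^1(\R^{N\times n})\cap C^2(\R^{N\times n}\setminus\{0\})$.
\item\label{C2} $f(\cdot,0)\in L^1(\Omega)$ and $f(x,P)-f(x,0)\ge\nu H(x,|P|)$.
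\item\label{C3} $f(x,P)-f(x,0)\le LH(x,|P|)$, and $|\partial^2f(x,P)|\le LH''(x,|P|)$ for $P\ne0$.
\item\label{C4} For each ball $B\subset\R^n$ and each $\zeta\in C_c^\infty(B,\R^N)$,
$$
\int_B\big[f(y,P+D\zeta)-f(y,P)\big]dx\ge\nu\int_BH''(y,|P|+|D\zeta|)|D\zeta|^2\,dx .
$$
\item\label{C5} The dependence on $x$ obeys
$$
|f(x,P)-f(y,P)|\le L|x-y|^{\beta_0}\big(H(x,|P|)+H(y,|P|)\big)+L|a(x)-a(y)||P|^q .
$$
\item\label{C6} If $0<|Q|\le|P|/2$, then
$$
|\partial^2f(x,P+Q)-\partial^2f(x,P)|\le c_1H''(x,|P|)\big(|Q|/|P|\big)^{\beta_0}.
$$
\item\label{C7} $\big(f(x,P)-f(x,0)\big)/H(x,|P|)\to1$ as $P\to0$.
\end{enumerate}

These are the assumptions of \cite{JO26}; in \eqref{C7} we do not need uniformity in $x$. We call $u\in W^{1,1}(\Omega,\R^N)$ a \emph{minimizer} if $H(\cdot,|Du|)\in L^1(\Omega)$ and $\mathcal F(u)\le\mathcal F(u+\zeta)$ for all compactly supported $\zeta\in W^{1,1}(\Omega,\R^N)$ with $H(\cdot,|D\zeta|)\in L^1(\Omega)$. For a ball $B\subset\Omega$ we put
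$$
H_B^-(t):=\inf_{x\in B}H(x,t),\qquad V_{H^-_B}(P):=\Big(\frac{(H_B^-)'(|P|)}{|P|}\Big)^{1/2}P ,
$$
with $V_{H^-_B}(0):=0$. We write $(g)_{x_0,r}$ for the mean of $g$ over $B_r(x_0)$.

\begin{thm}[Jeong--Ok \cite{JO26}]\label{main}
Assume \eqref{H}, \eqref{a} and \eqref{C1}--\eqref{C7}. There is an exponent $\beta=\beta(n,N,p,q,\alpha,L,[a]_{C^{0,\alpha}},\nu,\beta_0)\in(0,1)$ such that every minimizer $u$ of \eqref{F} satisfies
$$
Du\in C^{0,\beta}_{\mathrm{loc}}(\Omega_0,\R^{N\times n})
$$
on an open set $\Omega_0\subset\Omega$ with $|\Omega\setminus\Omega_0|=0$. In addition, $\Omega\setminus\Omega_0\subset\Sigma_1\cup\Sigma_2$, where, with $V:=V_{H^-_{B_r(x_0)}}$,
\begin{align*}
\Sigma_1&:=\Big\{x_0\in\Omega:\ \liminf_{r\to0+}\fint_{B_r(x_0)}\big|V(Du)-(V(Du))_{x_0,r}\big|^2dx>0\Big\},\\
\Sigma_2&:=\Big\{x_0\in\Omega:\ \limsup_{r\to0+}\fint_{B_r(x_0)}|V(Du)|^2\,dx=\infty\Big\}.
\end{align*}
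\end{thm}

\begin{rem}
The proof shows that $\Omega_0$ may be taken to be the set of Lebesgue points of $Du$. The smallness threshold in the excess decay comes from a compactness argument and is not explicit. This does not affect $\beta$, which is fixed beforehand in \eqref{beta}.
\end{rem}

\section{Preliminaries}

\subsection{Basic notation}
If $B=B_r(x_0)$, then $tB:=B_{tr}(x_0)$. For $B\Subset\Omega$, we let $x_B^-$ be a minimum point of $a$ on $\overline B$. The \emph{data} are $n,N,p,q,\alpha,L,[a]_{C^{0,\alpha}},\nu,\beta_0$. Constants denoted by $c$ depend only on the data. Those denoted by $C$ may also depend on the bound $M\ge1$ in the statement at hand.

By \eqref{C5}, $f(\cdot,0)$ is constant, and we assume that it is zero. We fix a minimizer $u$ and a ball $U\Subset\Omega$ such that
\begin{equation}\label{U}
\operatorname{diam}U\le1\qquad\text{and}\qquad\int_U|Du|^p\,dx\le1 .
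\end{equation}
Every point of $\Omega$ lies in such a ball. We shall use freely that $H(x,t)\le c(1+t^q)$ and that $H(x,\kappa t)\le\kappa^qH(x,t)$ for $\kappa\ge1$. Also, \eqref{a} gives
\begin{equation}\label{sob}
\frac1p-\frac1q\le\frac1{nq}<\frac1n ,
\end{equation}
so that $u\in L^q(U,\R^N)$ by Sobolev's embedding.

\subsection{Shifted N-functions}
For $y\in\Omega$ and $Q\in\R^{N\times n}$ define
\begin{align*}
\psi_{y,Q}(t)&:=H''(y,|Q|+t)\,t^2\quad(t>0),\qquad\psi_{y,Q}(0):=0,\\
F_{y,Q}(Z)&:=f(y,Q+Z)-f(y,Q)-\langle\partial f(y,Q)\,|\,Z\rangle .
\end{align*}
The first is an explicit version of the shifted N-function of \cite{DE08}. The second is the usual shifted integrand, see \cite{AF87}. Set $p_1:=\min\{p,2\}$ and $p_2:=\max\{q,2\}$.

\begin{lem}\label{shift}
The functions $\psi=\psi_{y,Q}$ and $F=F_{y,Q}$ have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\psi$ is convex and strictly increasing, and $\kappa^{p_1}\psi(t)\le\psi(\kappa t)\le\kappa^{p_2}\psi(t)$ for $\kappa\ge1$. In particular, $\psi(s+t)\le c\,\psi(s)+c\,\psi(t)$.
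\item If $|Q|\le M$ and $0\le t\le M$, then $t^{p_2}\le C\psi(t)$.
\item $|\partial F(Z)|\le c\,\psi(|Z|)/|Z|$ and $|F(Z)|\le c\,\psi(|Z|)$ for $Z\neq0$.
\item If $\zeta\in W^{1,1}(B,\R^N)$ has compact support in a ball $B$ and $H(y,|D\zeta|)\in L^1(B)$, then
$$
\nu\int_B\psi(|D\zeta|)\,dx\le\int_BF(D\zeta)\,dx .
$$
\end{enumerate}
\end{lem}

\begin{proof}
With $s=|Q|$, the function $\psi$ is a nonnegative combination of $(s+t)^{m-2}t^2$, $m\in\{p,q\}$. The second derivative of the latter is
$$
(s+t)^{m-4}\big(2s^2+4(m-1)st+m(m-1)t^2\big)>0,
$$
and $1\le(s+\kappa t)/(s+t)\le\kappa$. This proves (a). Part (b) follows from $\psi(t)\ge(t/M)^{p_2}\psi(M)$ and $\psi(M)\ge p(p-1)(s+M)^{p-2}M^2$.

For $m>1$ we have the elementary bound
$$
\int_0^1|Q+\theta Z|^{m-2}\,d\theta\le c(m)(|Q|+|Z|)^{m-2};
$$
for $m<2$, use $|Q+\theta Z|\ge\big||Q|-\theta|Z|\big|$. Together with \eqref{C1} and \eqref{C3}, it gives the first estimate in (c). The second follows by integration, since $\psi(t)/t$ is increasing.

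For smooth $\zeta$, (d) is \eqref{C4}, because $\int_BD\zeta\,dx=0$. In general we mollify $\zeta$. The gradients converge in $L^p$, and in $L^q$ if $a(y)>0$. Both sides of (d) converge, since $|F(Z)|+\psi(|Z|)\le cH(y,|Q|+|Z|)$.
\end{proof}

\subsection{Regularity results for autonomous problems}
Part (a) of the next lemma is classical, see \cite[Chapter III]{Gia83}. Part (b) is due to Uhlenbeck \cite{U77} for $p\ge2$; for $1<p<2$ see \cite{T83,AF89}, and see \cite{DSV09} for a unified treatment.

\begin{lem}\label{model}
Let $B\subset\R^n$ be a ball.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\mathcal A$ be a constant symmetric linear map of $\R^{N\times n}$ such that
$$
\int_B\langle\mathcal AD\varphi\,|\,D\varphi\rangle\,dx\ge\nu\int_B|D\varphi|^2\,dx\quad\text{for all }\varphi\in C_c^\infty(B,\R^N).
$$
Then every weak solution $h\in W^{1,2}(B,\R^N)$ of $\dv(\mathcal ADh)=0$ is smooth in $B$.
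\item There is $\gamma_0=\gamma_0(n,N,p)\in(0,1)$ such that every weak solution $h\in W^{1,p}(B,\R^N)$ of $\dv(|Dh|^{p-2}Dh)=0$ belongs to $C^{1,\gamma_0}_{\mathrm{loc}}(B,\R^N)$.
\end{enumerate}
\end{lem}

\section{Self-improving and Caccioppoli estimates}

We need two standard tools. The first is the hole-filling lemma, compare \cite[Chapter V, Lemma 3.1]{Gia83}. The second is Gehring's lemma \cite{Gh73}, with an arbitrary exponent on the right; see \cite[Theorem 6.6 and Remark 6.12]{Giusti} and \cite{IN85}.

\begin{lem}\label{hole}
Let $0\le h\in L^1(B_r)$ and $c_0,m,K>0$. Suppose that
$$
\int_{B_{\rho_1}}h\,dx\le c_0\int_{B_{\rho_2}\setminus B_{\rho_1}}h\,dx+K\Big(\frac r{\rho_2-\rho_1}\Big)^m
$$
whenever $r/2\le\rho_1<\rho_2\le r$. Then $\int_{B_{r/2}}h\,dx\le c(c_0,m)K$.
\end{lem}

\begin{proof}
Adding $c_0\int_{B_{\rho_1}}h\,dx$ to both sides, we may replace the first term on the right by $\theta\int_{B_{\rho_2}}h\,dx$, where $\theta=c_0/(1+c_0)$. Iterate along the radii $r(1-\mu^j/2)$, $j\ge0$, with $\mu^m=\sqrt\theta$.
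\end{proof}

\begin{lem}\label{gehring}
Let $0\le h\in L^1(U)$ and $\theta\in(0,1)$. Suppose that
$$
\fint_{\frac12B}h\,dx\le c_0\Big(\fint_Bh^\theta\,dx\Big)^{1/\theta}\quad\text{for all balls }B\subset U.
$$
Then there is $\sigma=\sigma(n,\theta,c_0)\in(0,1)$ such that, for $t\in(0,1]$ and $2B\subset U$,
$$
\Big(\fint_Bh^{1+\sigma}\,dx\Big)^{\frac1{1+\sigma}}\le c(n,\theta,c_0,t)\Big(\fint_{2B}h^t\,dx\Big)^{1/t}.
$$
\end{lem}

\subsection{Self-improving estimate and almost minimality}
The following estimate is known \cite{CM15,JO26}. We include its proof to keep the argument complete.

\begin{lem}\label{high}
There is $\sigma\in(0,1)$, depending only on the data, such that if $2B\subset U$ and $\fint_{2B}|Du|\,dx\le M$, then
$$
\fint_BH(x,|Du|)^{1+\sigma}\,dx\le C .
$$
\end{lem}

\begin{proof}
Let $B=B_r(x_0)$ be any ball in $U$, and put $w:=u-(u)_{x_0,r}$ and $y:=x_B^-$. For $r/2\le\rho_1<\rho_2\le r$, take $\eta\in C_c^\infty(B_{\rho_2})$ with $0\le\eta\le1$, $\eta=1$ on $B_{\rho_1}$ and $|D\eta|\le2/(\rho_2-\rho_1)$. Comparing $u$ with $u-\eta w$ and using \eqref{C2} and \eqref{C3}, we get
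\begin{align*}
\int_{B_{\rho_1}}H(x,|Du|)\,dx&\le c\int_{B_{\rho_2}\setminus B_{\rho_1}}H(x,|Du|)\,dx\\
&\quad+c\Big(\frac r{\rho_2-\rho_1}\Big)^q\int_BH\Big(x,\frac{|w|}r\Big)dx .
\end{align*}
By \eqref{sob} we can fix $\theta\in(1/p,1)$ with $\frac1{p\theta}-\frac1q<\frac1n$. Put $T:=(\fint_B|Du|^{p\theta}dx)^{1/(p\theta)}$. The Sobolev--Poincar\'e inequality gives $\fint_B|w/r|^q\,dx\le cT^q$. By \eqref{U} we have $T\le cr^{-n/p}$, so $r^\alpha T^{q-p}\le c$ by \eqref{a}. Since $a(y)\le a\le a(y)+cr^\alpha$ on $B$, Lemma~\ref{hole} and H\"older's inequality yield
\begin{align*}
\fint_{\frac12B}H(x,|Du|)\,dx&\le c\fint_BH\Big(x,\frac{|w|}r\Big)dx\le c\big(T^p+a(y)T^q+r^\alpha T^q\big)\\
&\le c\big(T^p+a(y)T^q\big)\le c\Big(\fint_BH(x,|Du|)^\theta\,dx\Big)^{1/\theta}.
\end{align*}
Now apply Lemma~\ref{gehring} with $t=1/q$, noting that $H(x,|Du|)^{1/q}\le c(1+|Du|)$.
\end{proof}

We can now fix the exponents
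\begin{equation}\label{beta}
\gamma:=\min\{\beta_0,\alpha\sigma\},\qquad\beta:=\min\Big\{\frac{\gamma_0}2,\frac\gamma{2p_2}\Big\},
\end{equation}
which depend only on the data. By Lemma~\ref{shift}(b), if $0<r\le1$, $|Q|\le M$ and $r^\beta\le\lambda\le M$, then
\begin{equation}\label{error}
r^\gamma\le\lambda^{2p_2}\le C\lambda^{p_2}\psi_{y,Q}(\lambda).
\end{equation}

\begin{lem}\label{almost}
Let $B=B_r(x_0)$ satisfy $2B\subset U$ and $\fint_{2B}|Du|\,dx\le M$. Let $y=x_B^-$, $Q\in\R^{N\times n}$ and $F=F_{y,Q}$. Then
\begin{align*}
\int_BF(Du-Q)\,dx&\le\int_BF(Du-Q+D\zeta)\,dx\\
&\quad+Cr^\gamma\int_B\big(1+H(x,|D\zeta|)\big)^{1+\sigma}dx
\end{align*}
for every $\zeta\in W^{1,1}(B,\R^N)$ with compact support in $B$ for which the last integral is finite.
\end{lem}

\begin{proof}
Let $x\in B$, $P\in\R^{N\times n}$ and $h:=H(x,|P|)$. Then $H(y,|P|)\le h$, and $|P|^{q-p}\le1+h$ because $q-p\le p$. Since $\min\{1,s\}\le s^\sigma$ for $s\ge0$,
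$$
0\le(a(x)-a(y))|P|^q\le h\min\{1,cr^\alpha|P|^{q-p}\}\le cr^{\alpha\sigma}(1+h)^{1+\sigma}.
$$
Hence \eqref{C5} gives
$$
|f(x,P)-f(y,P)|\le cr^\gamma\big(1+H(x,|P|)\big)^{1+\sigma}.
$$
We use this with $P=Du$ and $P=Du+D\zeta$ in the inequality $\mathcal F(u)\le\mathcal F(u+\zeta)$, and apply Lemma~\ref{high}. This proves the claim with $f(y,Q+\cdot)$ in place of $F$. The two integrands differ by an affine function, which cancels because $\int_BD\zeta\,dx=0$.
\end{proof}

\subsection{Caccioppoli estimate in the shifted setting}
The next lemma contains \eqref{intro}.

\begin{lem}\label{cacc}
Let $B=B_r(x_0)$ with $2B\subset U$, and let $y=x_B^-$. Let $\ell:\R^n\to\R^N$ be affine with $D\ell=Q$, and put
$$
\lambda:=r^\beta+\frac1r\fint_B|u-\ell|\,dx .
$$
If $|Q|+\lambda+\fint_{2B}|Du|\,dx\le M$, then
\begin{equation}\label{cacc1}
\fint_{\frac12B}\psi_{y,Q}(|Du-Q|)\,dx\le C\psi_{y,Q}(\lambda)
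\end{equation}
and
\begin{equation}\label{cacc2}
\fint_{\frac12B}|Du-Q|\,dx\le C\lambda .
\end{equation}
\end{lem}

\begin{proof}
Write $w:=u-\ell$, $\psi:=\psi_{y,Q}$ and $F:=F_{y,Q}$, and omit the center $x_0$. Lemma~\ref{high} gives $\fint_B|Dw|^{p(1+\sigma)}dx\le C$, and $\fint_B|w/r|\,dx\le M$ by assumption. By \eqref{sob} and Sobolev's inequality,
\begin{equation}\label{wq}
\fint_B|w/r|^{q(1+\sigma)}\,dx\le C .
\end{equation}

Given $r/2\le\rho_1<\rho_2\le r$, let $d:=(\rho_2-\rho_1)/3$ and let $A:=B_{\rho_1+2d}\setminus B_{\rho_1+d}$ be the middle third of the annulus. Take $\eta\in C_c^\infty(B_{\rho_1+2d})$ with $0\le\eta\le1$, $\eta=1$ on $B_{\rho_1+d}$ and $|D\eta|\le2/d$. For $\zeta:=\eta w$ we have $|D\zeta|\le|Du|+M+2|w|/d$. So Lemma~\ref{high} and \eqref{wq} give
$$
\fint_B\big(1+H(x,|D\zeta|)\big)^{1+\sigma}dx\le C(r/d)^{2q}.
$$
We apply Lemma~\ref{shift}(d), then Lemma~\ref{almost} with $-\zeta$, and then \eqref{error}:
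\begin{align*}
\nu\int_{B_{\rho_1}}\psi(|Dw|)\,dx&\le\int_BF(D\zeta)\,dx\\
&\le\int_B\big[F(D\zeta)+F(Dw-D\zeta)-F(Dw)\big]dx\\
&\quad+C(r/d)^{2q}|B|\,\psi(\lambda).
\end{align*}
The bracket vanishes a.e.\ outside $A$, where $D\zeta$ equals $Dw$ or $0$. On $A$ it is at most $c\,\psi(|Dw|)+c\,\psi(|w|/d)$, by Lemma~\ref{shift}(a),(c).

To estimate the last term, compare $w(x)$ with its mean over $B_d(x)\subset B$. For a.e.\ $x\in A$,
\begin{align*}
\frac{|w(x)|}d&\le\frac{|w(x)-(w)_{x,d}|}d+\frac{|(w)_{x,d}|}d\\
&\le\fint_{B_d(0)}\int_0^1|Dw(x+\theta z)|\,d\theta\,dz+\Big(\frac rd\Big)^{n+1}\lambda .
\end{align*}
The points $x+\theta z$ lie in $B_{\rho_2}\setminus B_{\rho_1}$. Set $m:=(n+1)p_2\ge2q$. By Jensen's inequality, Fubini's theorem and Lemma~\ref{shift}(a),
$$
\int_A\psi\Big(\frac{|w|}d\Big)dx\le c\int_{B_{\rho_2}\setminus B_{\rho_1}}\psi(|Dw|)\,dx+c\Big(\frac rd\Big)^m|B|\,\psi(\lambda).
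$$
Altogether,
$$
\int_{B_{\rho_1}}\psi(|Dw|)\,dx\le c\int_{B_{\rho_2}\setminus B_{\rho_1}}\psi(|Dw|)\,dx+C\Big(\frac r{\rho_2-\rho_1}\Big)^m|B|\,\psi(\lambda).
$$
Since $\psi(|Dw|)\le cH(y,|Q|+|Dw|)\in L^1(B)$, Lemma~\ref{hole} gives \eqref{cacc1}. We may assume $C\ge1$ there. Then convexity gives
$$
\psi\Big(\fint_{\frac12B}|Dw|\,dx\Big)\le C\psi(\lambda)\le\psi(C\lambda),
$$
which is \eqref{cacc2}.
\end{proof}

\section{Nondegenerate and degenerate regimes}

The following decay statement assumes nothing about the relative size of the excess $\lambda$ and the slope $Q$, so it covers both regimes.

\begin{lem}\label{decay}
For every $M\ge1$ there is $\varepsilon\in(0,\frac12)$, which may also depend on $f$, $u$ and $U$, with the following property. Suppose that $B_r(x_0)\subset U$ and
\begin{equation}\label{hyp}
|Q|\le M,\qquad r^\beta\le\lambda\le\varepsilon,\qquad\fint_{B_r(x_0)}|Du-Q|\,dx\le\lambda .
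\end{equation}
Then there are $\tau\in[\varepsilon,\frac12]$ and $Q'\in\R^{N\times n}$ such that
\begin{equation}\label{concl}
\fint_{B_{\tau r}(x_0)}|Du-Q'|\,dx\le\tau^\beta\lambda .
\end{equation}
\end{lem}

\begin{proof}
Suppose not. Then for each $k\ge3$ there are $B_{r_k}(x_k)\subset U$, $Q_k$ and $\lambda_k$ that satisfy \eqref{hyp} with $\varepsilon=1/k$, while \eqref{concl} fails for all $\tau\in[\frac1k,\frac12]$ and all $Q'$. Put
$$
y_k:=x^-_{B_{r_k/2}(x_k)},\qquad\psi_k:=\psi_{y_k,Q_k},\qquad\ell_k(x):=(u)_{x_k,r_k}+Q_k(x-x_k),
$$
and rescale by
$$
v_k(z):=\frac{(u-\ell_k)(x_k+r_kz)}{\lambda_kr_k},\quad\Psi_k(t):=\frac{\psi_k(\lambda_kt)}{\psi_k(\lambda_k)},\quad G_k(Z):=\frac{F_{y_k,Q_k}(\lambda_kZ)}{\psi_k(\lambda_k)} .
$$
Balls without an indicated center are now centered at the origin, and we pass to subsequences without comment. By Lemma~\ref{shift},
\begin{equation}\label{Gk}
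\begin{gathered}
t^{p_1}\le\Psi_k(t)\le t^{p_2}\quad\text{for }t\ge1,\\
|G_k(Z)|+|Z||\partial G_k(Z)|\le c\,\Psi_k(|Z|).
\end{gathered}
\end{equation}

\emph{Step 1: weak compactness.}
We have $\fint_{B_1}|Dv_k|\,dz\le1$, so $\fint_{B_1}|v_k|\,dz\le c$ by Poincar\'e's inequality. Apply Lemma~\ref{cacc} to $B_{r_k/2}(x_k)$ and $\ell_k$. The number $\lambda$ in that lemma is at most $c\lambda_k$, and its hypothesis holds with $cM$ in place of $M$. Thus \eqref{cacc1} gives
\begin{equation}\label{energy}
\int_{B_{1/4}}\Psi_k(|Dv_k|)\,dz\le C .
\end{equation}
By \eqref{Gk}, $v_k\to v$ weakly in $W^{1,p_1}(B_{1/4},\R^N)$ and strongly in $L^1$, for some $v$. We may also assume that $|Dv_k-Dv|$ converges weakly in $L^{p_1}(B_{1/4})$ to some $g\ge0$.

\emph{Step 2: strong compactness.}
Let $z_0$ be a Lebesgue point of both $g$ and $Dv$, put $P:=Dv(z_0)$, and let $B_{2\rho}(z_0)\subset B_{1/4}$. Let $l$ be the affine map with gradient $P$ that has the same mean as $v$ on $B_\rho(z_0)$. Apply Lemma~\ref{cacc} to the ball $B_{\rho r_k}(x_k+r_kz_0)$ and the affine map
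$$
x\mapsto\ell_k(x)+\lambda_kr_k\,l\Big(\frac{x-x_k}{r_k}\Big),
$$
whose gradient is $Q_k+\lambda_kP$. Since $\lambda_k\to0$, the hypothesis of the lemma holds with $2M+1$ in place of $M$ for all large $k$. Dividing \eqref{cacc2} by $\lambda_k$ and using $r_k^\beta\le\lambda_k$, we obtain
$$
\fint_{B_{\rho/2}(z_0)}|Dv_k-P|\,dz\le C\Big(\rho^\beta+\frac1\rho\fint_{B_\rho(z_0)}|v_k-l|\,dz\Big),
$$
with $C$ independent of $k$ and $\rho$. We use $|Dv_k-Dv|\le|Dv_k-P|+|Dv-P|$, let $k\to\infty$, and apply Poincar\'e's inequality to $v-l$. This gives
$$
\fint_{B_{\rho/2}(z_0)}g\,dz\le C\Big(\rho^\beta+\fint_{B_\rho(z_0)}|Dv-Dv(z_0)|\,dz\Big).
$$
Letting $\rho\to0$ shows that $g(z_0)=0$. Hence $g=0$ a.e., and therefore
\begin{equation}\label{strong}
Dv_k\to Dv\quad\text{in }L^1(B_{1/4})\text{ and a.e.}
\end{equation}

\emph{Step 3: the limit integrand.}
We show that $G_k$ converges locally uniformly to a function $G$. We may assume that one of two cases occurs.

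\emph{Nondegenerate case: $|Q_k|/\lambda_k\to\infty$.} Then $H''(y_k,|Q_k|+\lambda_kt)/H''(y_k,|Q_k|)\to1$ and $\Psi_k(t)\to t^2$, locally uniformly in $t\ge0$. For bounded $Z$ and large $k$,
$$
\partial^2G_k(Z)=\frac{\partial^2f(y_k,Q_k+\lambda_kZ)}{H''(y_k,|Q_k|+\lambda_k)} .
$$
By \eqref{C3} we may assume that $\partial^2G_k(0)\to\mathcal A$, and by \eqref{C6} it follows that $\partial^2G_k\to\mathcal A$ locally uniformly. As $G_k$ and $\partial G_k$ vanish at the origin,
$$
G(Z)=\tfrac12\langle\mathcal AZ\,|\,Z\rangle .
$$
Lemma~\ref{shift}(d) gives $\nu\int\Psi_k(|D\varphi|)\,dz\le\int G_k(D\varphi)\,dz$ for test functions $\varphi$. Hence $\mathcal A$ satisfies the hypothesis of Lemma~\ref{model}(a). By \eqref{energy}, \eqref{strong} and Fatou's lemma, $v\in W^{1,2}(B_{1/4},\R^N)$.

\emph{Degenerate case: $Q_k/\lambda_k\to\bar Q\in\R^{N\times n}$.} We may assume that $y_k\to\bar y\in\overline U$. Put $b:=1$ if $q>p$, and $b:=1+a(\bar y)$ if $q=p$. By \eqref{C5}, we have $|f(y_k,P)-f(\bar y,P)|\le o(1)|P|^p$ uniformly for $|P|\le1$. Using \eqref{C7} at $\bar y$, we find that, locally uniformly,
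\begin{align*}
\lambda_k^{-p}f(y_k,Q_k+\lambda_kZ)&\to b\,|\bar Q+Z|^p,\\
\lambda_k^{-p}\psi_k(\lambda_kt)&\to b\,p(p-1)(|\bar Q|+t)^{p-2}t^2 .
\end{align*}
Thus $f(y_k,Q_k+\lambda_kZ)/\psi_k(\lambda_k)\to b'|\bar Q+Z|^p$ for some $b'>0$. This sequence differs from $G_k$ by affine functions of $Z$. By \eqref{Gk} these are uniformly bounded on bounded sets, so we may assume that they converge. Consequently
$$
G(Z)=b'|\bar Q+Z|^p+\text{an affine function of }Z .
$$
The limit of $\Psi_k$ grows like $t^p$, so Fatou's lemma now gives $v\in W^{1,p}(B_{1/4},\R^N)$.

\emph{Step 4: the limit problem.}
Let $\varphi\in C_c^\infty(B_{1/4},\R^N)$. We apply Lemma~\ref{almost} on $B_{r_k/2}(x_k)$ with $\zeta(x)=\lambda_kr_k\varphi((x-x_k)/r_k)$. For large $k$ we have $|D\zeta|\le1$, and \eqref{error} gives
\begin{equation}\label{minr}
\int_{B_{1/4}}\big[G_k(Dv_k+D\varphi)-G_k(Dv_k)\big]dz\ge-\frac{Cr_k^\gamma}{\psi_k(\lambda_k)}\ge-C\lambda_k^{p_2}.
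\end{equation}
Put $t_k:=1+\|D\varphi\|_\infty+|Dv_k|$. By \eqref{Gk} and the monotonicity of $\Psi_k(t)/t$, the modulus of the integrand is at most
$$
c\,\|D\varphi\|_\infty\frac{\Psi_k(t_k)}{t_k}\le c\,\|D\varphi\|_\infty\Psi_k(t_k)^{1-1/p_2}.
$$
By \eqref{energy}, this is bounded in $L^{p_2/(p_2-1)}(B_{1/4})$. So \eqref{strong}, Step 3 and Vitali's theorem allow us to pass to the limit in \eqref{minr}:
$$
\int_{B_{1/4}}\big[G(Dv+D\varphi)-G(Dv)\big]dz\ge0 .
$$
We take the first variation. In the nondegenerate case, $\dv(\mathcal ADv)=0$. In the degenerate case, $z\mapsto v(z)+\bar Qz$ solves the $p$-Laplace system. In both cases Lemma~\ref{model} shows that $v\in C^{1,\gamma_0}_{\mathrm{loc}}(B_{1/4},\R^N)$.

\emph{Step 5: conclusion.}
Since $\beta<\gamma_0$, there is $\tau\in(0,\frac14)$ with
$$
\fint_{B_\tau}|Dv-Dv(0)|\,dz<\tau^\beta .
$$
By \eqref{strong}, the same inequality holds for $|Dv_k-Dv(0)|$ when $k$ is large. Scaling back gives \eqref{concl} on $B_{\tau r_k}(x_k)$ with $Q'=Q_k+\lambda_kDv(0)$. This is a contradiction once $1/k\le\tau$.
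\end{proof}

\section{Iteration}

Let $\Omega_0$ be the set of points $x_1\in\Omega$ for which there are radii $R_i\to0$ and a bounded sequence of matrices $P_i$ such that
\begin{equation}\label{Omega0}
\fint_{B_{R_i}(x_1)}|Du-P_i|\,dx\to0 .
\end{equation}

\begin{lem}\label{iter}
Every $x_1\in\Omega_0$ has a neighborhood on which $Du$ is of class $C^{0,\beta}$.
\end{lem}

\begin{proof}
Choose $U\ni x_1$ as in \eqref{U}, put $M:=1+\sup_i|P_i|$, and let $\varepsilon$ be given by Lemma~\ref{decay}. Fix $\lambda_0\in(0,\varepsilon]$ with $2\varepsilon^{-n}\lambda_0\le1-2^{-\beta}$. By \eqref{Omega0} there are $R>0$ and $Q_0$ such that $B_{2R}(x_1)\subset U$ and
$$
|Q_0|\le M-1,\qquad R^\beta\le\lambda_0,\qquad\fint_{B_{2R}(x_1)}|Du-Q_0|\,dx\le2^{-n}\lambda_0 .
$$
Let $x_0\in B_R(x_1)$ and $r_0:=R$. We construct radii $r_{j+1}\in[\varepsilon r_j,r_j/2]$ and matrices $Q_j$ such that, for all $j\ge0$,
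\begin{equation}\label{ind}
|Q_j|\le M,\qquad\fint_{B_{r_j}(x_0)}|Du-Q_j|\,dx\le\lambda_j:=\lambda_0\Big(\frac{r_j}R\Big)^\beta .
\end{equation}
This holds for $j=0$. Assume that it holds up to $j$. Since $r_j^\beta\le\lambda_j\le\varepsilon$, Lemma~\ref{decay} provides $r_{j+1}$ and $Q_{j+1}$ satisfying the second inequality. For $i\le j$, averaging over $B_{r_{i+1}}(x_0)$ gives
$$
|Q_{i+1}-Q_i|\le\lambda_{i+1}+\varepsilon^{-n}\lambda_i\le2\varepsilon^{-n}\lambda_0\,2^{-i\beta}.
$$
The sum over $i$ is at most $1$, so $|Q_{j+1}|\le M$. This proves \eqref{ind}.

Given $r\in(0,R]$, choose $j$ with $r_{j+1}<r\le r_j$. Then
$$
\fint_{B_r(x_0)}|Du-(Du)_{x_0,r}|\,dx\le2\varepsilon^{-n}\lambda_j\le2\varepsilon^{-n-\beta}\Big(\frac rR\Big)^\beta .
$$
The bound is uniform in $x_0\in B_R(x_1)$. Campanato's theorem \cite[Chapter III, Theorem 1.2]{Gia83} therefore gives $Du\in C^{0,\beta}(B_{R/2}(x_1),\R^{N\times n})$.
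\end{proof}

\subsection*{Proof of Theorem~\ref{main}}
The set $\Omega_0$ contains all Lebesgue points of $Du$, so it has full measure. By Lemma~\ref{iter}, each of its points has a neighborhood consisting of Lebesgue points. Hence $\Omega_0$ is open and $Du\in C^{0,\beta}_{\mathrm{loc}}(\Omega_0,\R^{N\times n})$, with $\beta$ from \eqref{beta}.

It remains to locate the singular set. For $b\in[0,L]$, put
$$
W_b(P):=\big(p|P|^{p-2}+qb|P|^{q-2}\big)^{1/2}P,\qquad W_b(0):=0 ,
$$
so that $V_{H_B^-}=W_b$ with $b=\inf_Ba$. The map $(b,P)\mapsto W_b(P)$ is continuous, each $W_b$ is a bijection of $\R^{N\times n}$, and $|W_b(P)|^2\ge|P|^p$. Fix $M,\delta>0$. On the closed set where $b\in[0,L]$, $|Q|\le M$ and $|P-Q|\ge\delta$, the quotient $|P-Q|/|W_b(P)-W_b(Q)|^2$ is continuous. It tends to zero uniformly as $|P|\to\infty$, because $p>1$, and so it is bounded. Thus there is $K=K(p,q,L,M,\delta)$ such that
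\begin{equation}\label{W}
|P-Q|\le\delta+K|W_b(P)-W_b(Q)|^2
\end{equation}
for all $P$, all $|Q|\le M$ and all $b\in[0,L]$.

Now let $x_1\in\Omega\setminus(\Sigma_1\cup\Sigma_2)$. Choose radii $R_i\to0$ along which the integral in the definition of $\Sigma_1$ tends to zero. Put $b_i:=\inf_{B_{R_i}(x_1)}a$ and define $P_i$ by $W_{b_i}(P_i)=(W_{b_i}(Du))_{x_1,R_i}$. Then
$$
|P_i|^p\le\fint_{B_{R_i}(x_1)}|W_{b_i}(Du)|^2\,dx ,
$$
which is bounded because $x_1\notin\Sigma_2$. By \eqref{W},
$$
\limsup_{i\to\infty}\fint_{B_{R_i}(x_1)}|Du-P_i|\,dx\le\delta\quad\text{for every }\delta>0 .
$$
Therefore $x_1\in\Omega_0$, and the theorem is proved. \qed

\end{document}
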